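# An exact mobility edge for light in a three-dimensional random dielectric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for a localization transition of light in three dimensions comes from experiments and simulations. Existing theorems for Maxwell's equations describe only the localized side. We construct a lossless, nonmagnetic, birefringent dielectric with independent random defects in which both sides can be treated rigorously. In an interval extending up to a critical frequency $\omega_c$, all modes are exponentially localized and pulses stay confined. Immediately above $\omega_c$, a pulse spreads at least diffusively. The local density of states stays bounded away from zero as $\omega$ increases to $\omega_c$, and the localization length diverges as $(\omega_c-\omega)^{-1/2}$, with an amplitude that we determine. The medium has a very high contrast and a tuned anisotropy, and its transition is not of the generic type.

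---

In ordinary multiple scattering, the mean square radius of a pulse grows in proportion to time. Anderson showed that disorder can arrest this growth [1]. In three dimensions the two behaviours are expected to meet at a mobility edge, where the localization length diverges [2]. To establish such a transition one has to show confinement on one side, transport on the other, and that no interval is left between them.

For light this has been difficult. Störzer, Gross, Aegerter and Maret found non-exponential tails in the time of flight through TiO$_2$ powders and interpreted them as the critical regime [3]. Such tails were later traced to weak fluorescence [4]. Simulations find no localization for point scatterers [5] or for overlapping dielectric spheres [6]. They do find a transition for metallic spheres [6,7], and localization of microwaves has now been reported in aluminium packings [8]. For dielectrics there is numerical evidence from amorphous networks [9] and from dense packings of irregular grains [10]. All of this concerns finite samples.

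The rigorous results follow John's proposal to disorder a photonic crystal [11]. Figotin and Klein proved localization near the edges of a band gap [12], and Klein and Koines proved its dynamical form [13]. These theorems do not say where localization ends. For scalar models, mobility edges have been proved on trees [14], and a recent preprint gives an interval of absolutely continuous spectrum for the Anderson model on $\mathbb Z^3$ [15]. Closest to our approach are lattice models with special waves that vanish on all random sites [16,17]. In these, an exactly decoupled subspace can produce a mobility edge [17]. We know of no proof of a mobility edge for Maxwell's equations in a three-dimensional random medium.

This paper gives such a proof, together with the position of the edge and the critical law of the localization length.

The medium is a crystal with dilute random defects. We set the lattice constant and the speed of light to one, write $\lambda=\omega^2$ and $\mathbf r=(r_1,r_2,r_3)=(x,y,z)$, and call $z$ vertical. The modes are those of $H=\varepsilon^{-1}\operatorname{curl}\operatorname{curl}$, which is self-adjoint for the norm $\|E\|_\varepsilon^2=\int\bar E\cdot\varepsilon E$.

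Let $W_\alpha$ be the set of points whose two coordinates other than $r_\alpha$ lie within $d/2$ of integers. These three families of wires form a connected mesh. The host is $\varepsilon_0=\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)$, where

$$
\varepsilon_\alpha=d^{-2}\ \text{ on }W_\alpha,\qquad \varepsilon_1=d^2,\quad\varepsilon_2=d^2,\quad \varepsilon_3=1\ \text{ off the respective wires}.
$$

Multiplying all permittivities by $d^{-2}$ makes them at least one and only rescales the frequency. Note that $\varepsilon_3$ does not depend on $z$.

Let $\lambda_c=\omega_c^2$ be the lowest positive periodic eigenvalue of $H_\perp=-\varepsilon_3^{-1}(\partial_x^2+\partial_y^2)$, with real eigenfunction $u(x,y)$. This corresponds to the familiar plasma frequency of a wire medium [18]. Let $F$ be a real periodic solution of

$$
(\operatorname{curl}\operatorname{curl}-\lambda_c\varepsilon_0)F=-\nabla u, \tag{1}
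$$

and put $\mathbf n=\mathbf e_z\times F/|\mathbf e_z\times F|$. In a suitable small ball $B$, centred on the line $x=y=1/2$, the field $\mathbf n$ circulates around that line. The random medium is

$$
\varepsilon=\varepsilon_0+\sum_{j\in\mathbb Z^3}v_j\,1_{B+j}\,\mathbf n\mathbf n^{T}. \tag{2}
$$

The $v_j$ are independent. Each is zero with probability $1-p$ and is otherwise uniform on $[0,V]$.

We probe the medium in three ways, always with a square-integrable source $f$ of bounded support. A pulse with a smooth spectral filter $g$, compactly supported in $(0,\infty)$, is

$$
E(t)=e^{-it\sqrt H}g(H)\varepsilon^{-1}f,\qquad \langle r^2\rangle=\int|\mathbf r|^2|E(t)|^2 .
$$

A monochromatic source produces a field $E_f$ with $(\operatorname{curl}\operatorname{curl}-\lambda\varepsilon)E_f=f$. The inverse localization length $1/\xi(\lambda)$ along $x$ is the supremum of the rates $\gamma$ for which, almost surely, $e^{\gamma|x|}E_f\in L^2$ for all $f$. Finally, the averaged local density of states seen by $f$ is the measure $\rho_f(I)=\mathbb E\|1_I(H)\varepsilon^{-1}f\|_\varepsilon^2$. We write $1_j$ for the indicator of the cell $j+[0,1)^3$.

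**Theorem.** *For every sufficiently small $d$ there are a ball $B$ and positive numbers $V$, $m$, $p_0$ and $\lambda_-<\lambda_c<\lambda_+$ such that the following hold for $0<p\le p_0$.*

*(i) Localization. Almost surely $H$ has pure point spectrum in $(\lambda_-,\lambda_c)$, spanned by exponentially decaying modes, and $\sup_t\langle r^2\rangle<\infty$ for every pulse with $g$ supported in that interval. For $\delta>0$,*

$$
\mathbb E\sup_\varphi\|1_j\varphi(H)1_l\|\le C\delta^{-3}e^{-c\sqrt\delta\,|j-l|}, \tag{3}
$$

*where $\varphi$ runs over Borel functions with $|\varphi|\le1$ that vanish outside $(\lambda_-,\lambda_c-\delta)$.*

*(ii) Transport. Let $f=1_0\mathbf e_z$, and let $g\ne0$ be supported in $(\lambda_c,\lambda_+)$. There is $c_g>0$ such that $\langle r^2\rangle\ge c_gt$ for all large $t$, in every realization.*

*(iii) Critical law. For each $\lambda\in(\lambda_-,\lambda_c)$, the field $E_f\in L^2$ almost surely exists and is unique. As $\lambda\uparrow\lambda_c$,*

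$$
\xi(\lambda)=(1+o(1))\sqrt{\frac{m}{\lambda_c-\lambda}} .
$$

*Here $\lambda_c+m(k_x^2+k_y^2)+\dots$ is the band of $H_\perp$ that starts at $\lambda_c$.*

*(iv) Absence of a gap. There is a source $f_0$ with $\rho_{f_0}(I)\ge cp|I|$ for every interval $I\subset(\lambda_-,\lambda_c)$. Almost surely the spectrum of $H$ contains $[\lambda_-,\lambda_+]$.*

Thus the running diffusion coefficient $D(t)\propto\langle r^2\rangle/t$ is $O(1/t)$ below $\omega_c$ and is bounded away from zero above it.

Transport follows from a sum rule. Vertically polarized waves with $k_z=0$ do not see the defects, much as in the Brewster anomaly [19] and the random dimer model [20]. They occupy only a plane in $k$-space, so no pulse can be built from them alone. However, they force the vertical integral of $E_z$ to move ballistically, and this is incompatible with subdiffusive spreading.

The harder part is to prove localization up to $\omega_c$ at a fixed defect density. Near the edge the range of the interaction between defects diverges. Invisibility at $k_z=0$ only reduces this interaction to the dipolar form $r^{-3}$, which is the marginal case for localization [1,21]. Equation (1) is designed to remove the next order as well. The coupling of a defect to the Bloch waves at the edge is then $O(|k|^2)$, and the interaction is summable uniformly in frequency. This allows us to use the fractional moment method [22,23] all the way to $\omega_c$.

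Neither absorption nor fluorescence plays a role, since the medium is linear and lossless. By (iv), transport does not stop for lack of states. The tuning of $\mathbf n$ is needed only for a very narrow window. If $\mathbf n\mathbf n^T$ is replaced by the uniaxial tensor $\operatorname{diag}(1,1,0)$, then (ii) still holds, and for every $N$ localization holds up to $\lambda_c-C_Np^N$ (see Methods).

The result has limits. The contrast required is far beyond that of optical materials, and nothing is implied about white paint. We do not determine the spectral type above $\omega_c$, and the spreading there may be faster than diffusive. The exponent $1/2$ describes the exponential tails and differs from the value near $1.5$ found numerically for generic disorder [7]. Here the edge is pinned by the anisotropy and does not move with $p$. Within these limits, Maxwell's equations in a three-dimensional random dielectric do have a sharp transition from localization to transport.

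## Methods

### Band edge of the host

For $k\in[-\pi,\pi]^3\setminus\{0\}$, let $\lambda_1(k)\le\lambda_2(k)\le\dots$ be the positive Bloch eigenvalues of the host operator $H_0$. We show that for small $d$,

$$
\lambda_2(k)\le0.6\lambda_c,\qquad \lambda_3(k)\ge\lambda_c(1+c|k|^2),\qquad \lambda_4(k)\ge2\lambda_c. \tag{4}
$$

In this subsection constants are independent of $d$ and $k$, and $o(1)$ refers to $d\to0$, uniformly in $k$. Put $L=(2\pi)^{-1}\ln(1/d)$ and $k_\perp^2=k_x^2+k_y^2$.

Write $\varepsilon_0E=e^{ik\cdot\mathbf r}w$ with $w$ periodic. On the orthogonal complement of the gradients, $\varepsilon_0E$ is divergence free, and $H_0^{-1}E$ differs from $(-\Delta)^{-1}\varepsilon_0E$ by a gradient. Hence the numbers $1/\lambda_n(k)$ are the min–max values, in decreasing order, of

$$
\frac{|\hat w(0)|^2/|k|^2+\mathcal L_k(w)}{\|w\|_*^2},\qquad
\mathcal L_k(w)=\sum_{0\ne b\in2\pi\mathbb Z^3}\frac{|\hat w(b)|^2}{|k+b|^2},\qquad
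\|w\|_*^2=\int_{\rm cell}\bar w\cdot\varepsilon_0^{-1}w,
$$

subject to $\operatorname{div}(e^{ik\cdot\mathbf r}w)=0$.

*Inductance of the wires.* This step does not use the divergence condition. Split $w_\alpha$ into its part on $W_\alpha$ and a remainder. The remainder has $L^2$ norm at most $d\|w\|_*$ for $\alpha=1,2$, and at most $\|w\|_*$ for $\alpha=3$. Let the current $I_\alpha(r_\alpha)$ be the integral of $w_\alpha$ over the cross-section of $W_\alpha$. Then $\|I_\alpha\|_2\le\|w\|_*$.

Write $b=(b_\alpha,b')$. For each fixed $b'$, the squared Fourier coefficients of the wire part sum over $b_\alpha$ to at most $\|w\|_*^2$, by the Parseval and Cauchy–Schwarz relations. Therefore $\sum_{b\ne0}|\hat w(b)|^2|b|^{-3}\le C\|w\|_*^2$. Expanding $|k+b|^{-2}$ gives

$$
|(\mathcal L_k-\mathcal L_0)(w,w')|\le C|k|\,\|w\|_*\|w'\|_* . \tag{5}
$$

If $w=w'$ is real, the terms linear in $k$ cancel between $b$ and $-b$, and $|k|$ can be replaced by $|k|^2$.

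The remainders, and the wire coefficients with $|b'|>1/d$, contribute $O(\|w\|_*^2)$ to $\mathcal L_0$. For $|b'|\le1/d$, replace the wire coefficient by $\hat I_\alpha(b_\alpha)$. The squared errors sum over $b_\alpha$ to at most $d^2|b'|^2\|w\|_*^2$, so they also contribute $O(\|w\|_*^2)$. Summing $|b|^{-2}$ over $|b'|\le1/d$ and estimating cross terms by Cauchy–Schwarz, we obtain

$$
\mathcal L_0(w)=L\sum_\alpha\langle I_\alpha,MI_\alpha\rangle+O(\sqrt L)\|w\|_*^2 . \tag{6}
$$

Here $M$ is the Fourier multiplier $\ln_+[1/(d+d|b_\alpha|)]/\ln(1/d)$. It lies in $[0,1]$ and tends to $1$ pointwise. Its sum over $b_\alpha$ is at most $C/(dL)$. Treating the part of $I$ within distance $d$ of the junction separately, we get

$$
\langle I,MI\rangle\le2\|I\|_{L^2(d,1-d)}^2+CL^{-1}\|I\|_2^2 . \tag{7}
$$

*The edge mode.* The number $1/\lambda_c$ is the maximum of $\mathcal L_0(w)/\|w\|_*^2$ over vertical, $z$-independent $w$ of mean zero. For such $w$ the current $I_3$ is constant and

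$$
\|w\|_*^2=|I_3|^2+\frac{|I_3|^2}{1-d^2}+\|w-w^\flat\|_*^2,
$$

where $w^\flat$ is obtained by averaging $w$ separately on and off $W_3$. By (6), $\lambda_cL\to2$.

It also follows that a real normalized maximizer $w_0=\varepsilon_3u\,\mathbf e_z$ is, up to sign, within $o(1)$ in $\|\cdot\|_*$ of the field that equals $2^{-1/2}\mathbf e_z$ off $W_3$ and $-2^{-1/2}d^{-2}\mathbf e_z$ on $W_3$. Thus the mean $\bar u$ of $u$ tends to $2^{-1/2}$. So does $u(\frac12,\frac12)$, by the mean value property of $-\Delta u=\lambda_cu$.

*The two low bands.* Take numbers $c_\alpha$ with $\sum_\alpha c_\alpha(1-e^{-ik_\alpha})=0$. On the stretch of $W_\alpha$ between the junctions $j$ and $j+\mathbf e_\alpha$, set $(\varepsilon_0E)_\alpha=d^{-2}c_\alpha e^{ik\cdot j}$. Interpolate linearly in $r_\alpha$ across each junction cube, and set this component to zero off $W_\alpha$.

These fields are divergence free and form a two-dimensional space. They satisfy $\|w\|_*^2\le|c|^2$, and $I_\alpha=c_\alpha e^{-ik_\alpha r_\alpha}+o(1)|c|$ in $L^2(0,1)$. By (6), $\lambda_2(k)\le(1+o(1))/L$. This is the first bound in (4).

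*Charge conservation.* Write an admissible $w$ as $aw_0+q$, with $q$ orthogonal to $w_0$ for $\|\cdot\|_*$. From here on $I_\alpha$ denotes the currents of $q$. Put $\vartheta=\|q\|_*+|k_za|$, and let $\mathcal O$ stand for any quantity bounded by $C|\hat w(0)|+o(1)\vartheta$.

By orthogonality, the integrals of $q_3$ on and off $W_3$ differ by $o(1)\|q\|_*$. Their sum is $\hat w_3(0)$, so $\hat I_3(0)=\mathcal O$. The divergence condition reads

$$
\int e^{ik\cdot\mathbf r}\,q\cdot\nabla\phi=ik_za\int e^{ik\cdot\mathbf r}\,\varepsilon_3u\,\phi . \tag{8}
$$

It holds for compactly supported $\phi$, and over one period if $e^{ik\cdot\mathbf r}\phi$ is periodic. Let $\zeta$ be smooth, supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. Let $\eta\in H_0^1(d,1-d)$. We use three test functions.

First take $\phi=\eta(x)\zeta(y/d)\zeta(4z)$. Its support meets only the wire $W_1$. The right side of (8) and all remainder terms are $O(\sqrt d\,\vartheta\|\eta'\|_2)$. So is the error from dropping the transverse phase inside the wire. Since $\eta'$ is an arbitrary function of mean zero, there is a constant $c_1$ with

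$$
\|e^{ik_xx}I_1-c_1\|_{L^2(d,1-d)}\le C\sqrt d\,\vartheta .
$$

Now $\hat w_1(0)=c_1\int_0^1e^{-ik_xx}dx+O(\sqrt d\,\vartheta)$, and the integral has modulus at least $2/\pi$. Hence $c_1=\mathcal O$. The same argument applies to $I_2$, with a constant $c_2=\mathcal O$.

Next take $\phi=e^{-ik\cdot\mathbf r}\zeta(x/\sqrt d)\zeta(y/\sqrt d)$, with the cutoff continued periodically. The horizontal terms on the left of (8) are at most $C(|c_1|+|c_2|+d^{1/4}\vartheta)$. The vertical term is $-ik_z\hat I_3(0)+O(\sqrt d\,\vartheta)$. The right side is $ik_za(-2^{-1/2}+o(1))$. Hence $k_za=\mathcal O$.

Finally take $\phi=\eta(z)\zeta(x/d)\zeta(y/d)$. The remainder terms are $O(d\,\vartheta\|\eta'\|_2)$, and the right side is $O(|k_za|\|\eta'\|_2)$. So $e^{ik_zz}I_3$ is constant in $L^2(d,1-d)$ up to $\mathcal O$. The constant is $\mathcal O$ because $\hat I_3(0)=\mathcal O$.

Together with (6) and (7), these estimates give

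$$
|k_za|^2+\lambda_c\mathcal L_0(q)\le C|\hat w(0)|^2+o(1)\|q\|_*^2 . \tag{9}
$$

*The third band.* For a small constant $\theta>0$, impose

$$
\hat w(0)=\theta a\,(|k|^2\mathbf e_z-k_zk). \tag{10}
$$

Both sides are perpendicular to $k$, so this amounts to at most two linear conditions. It gives $\hat w_3(0)=\theta ak_\perp^2$ and $|\hat w(0)|^2=\theta^2|a|^2|k|^2k_\perp^2$.

Since $\lambda_c(-\Delta)^{-1}w_0=(u-\bar u)\mathbf e_z$, we have $\lambda_c\mathcal L_0(w_0)=1$ and $\lambda_c\mathcal L_0(w_0,q)=-\bar u\,\hat w_3(0)$. Put

$$
Q=\lambda_c\big(|\hat w(0)|^2/|k|^2+\mathcal L_k(w)\big)-\|w\|_*^2 .
$$

By (5), (9) and $\lambda_c=o(1)$,

$$
Q\le(-2\bar u\theta+C\theta^2)k_\perp^2|a|^2-(1-o(1))\|q\|_*^2+o(1)|k|^2|a|^2 .
$$

Equation (9) also bounds $k_z^2|a|^2$ by $C\theta^2k_\perp^2|a|^2+o(1)\|q\|_*^2$. Fixing first $\theta$ and then $d$ small, we find

$$
Q\le-\theta k_\perp^2|a|^2-\tfrac12\|q\|_*^2\le-c|k|^2\|w\|_*^2 .
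$$

The min–max principle gives the second bound in (4). The further condition $a=0$ gives the third.

### Defects

From now on $d$ is fixed, and constants may depend on it. The Bloch operators have a form domain independent of $k$ and form an analytic family [24]. By (4) and continuity, $\lambda_c$ is a simple isolated eigenvalue at $k=0$. Hence $\lambda_3(k)$ and a Bloch wave $E_k$, with $E_0=u\,\mathbf e_z$, are analytic for small complex $k$. The mirror symmetries, the symmetry $x\leftrightarrow y$ and (4) give

$$
\lambda_3(k)=\lambda_c+\mathfrak m(k)+O(|k|^4),\qquad \mathfrak m(k)=mk_\perp^2+m_zk_z^2,\qquad m,m_z>0. \tag{11}
$$

Bloch waves of $H_\perp$, multiplied by $\mathbf e_z$, are Bloch waves of $H_0$. By simplicity, $E_k$ is of this form when $k_z=0$.

At $k=0$ we have $-i\partial_{k_z}E_k=zu\,\mathbf e_z+F$ with $F$ periodic, and differentiating the eigenvalue equation gives (1). Solutions of (1) differ by multiples of $u\,\mathbf e_z$. The horizontal part $F_\perp$ is therefore unique and real, and it shares the symmetries of the host. The horizontal part of $E_k$ is $ik_zF_\perp+O(|k|^2)$.

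Away from the wires, a solution of $\operatorname{curl}\operatorname{curl}E=\lambda\varepsilon_0E$ with $\lambda\neq0$ also solves the constant-coefficient elliptic system

$$
\operatorname{curl}\operatorname{curl}E-\varepsilon_0\nabla\operatorname{div}(\varepsilon_0E)=\lambda\varepsilon_0E . \tag{12}
$$

Thus $F$ is smooth there. With $\varrho=(x-\frac12,y-\frac12)$, symmetry gives $F_\perp=\beta(z)\varrho+O(|\varrho|^3)$. The divergence of (1) is $\operatorname{div}(\varepsilon_0F)=-\varepsilon_3u$. Integrating along the line $\varrho=0$, we find

$$
2d^2\int_0^1\beta\,dz=-u(\tfrac12,\tfrac12)\ne0 .
$$

Choose $z_0\in(0,1)$ with $\beta(z_0)\ne0$. Let $B$ be a ball centred at $(\frac12,\frac12,z_0)$, so small that $F_\perp\ne0$ in $B$ off the line. We also require that a larger concentric ball $B'$ lies in the cell and avoids the wires.

Define $P_jE=\mathbf n\cdot E(\cdot+j)\in L^2(B)$. Then $\varepsilon=\varepsilon_0+\sum_jv_jP_j^*P_j$, and by the choice of $\mathbf n$,

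$$
\|P_0E_k\|=O(|k|^2). \tag{13}
$$

For $\lambda$ in the gap put $G_0=(\operatorname{curl}\operatorname{curl}-\lambda\varepsilon_0)^{-1}$ and $K_{jl}=\lambda P_jG_0P_l^*$.

We next show that a defect can resonate. An integral curve of $\mathbf n$ that starts close to the line, on the plane $y=\frac12$, makes a half turn and returns to that plane. By reflection it is closed. Near one such curve, the starting radius $\varrho_0$ is a smooth function that is constant along $\mathbf n$. With a bump function $\phi$, the field $J=\mathbf e_z\times\nabla\phi(\varrho_0,z)$ is nonzero, supported in $B$, parallel to $\mathbf n$ and divergence free. The same holds for $J_N=e^{iNz}J$.

On smooth, horizontal, divergence-free fields supported in $B$, the operator $H_0$ acts as $-d^{-2}\Delta$. Hence $\|(H_0-N^2/d^2)^2J_N\|=O(N^2)$. The spectral weight of $J_N$ outside $[N^2/2d^2,\,2N^2/d^2]$ is therefore $O(N^{-4})$. At $\lambda=0.8\lambda_c$ this gives

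$$
\langle J_N,G_0J_N\rangle\ge cN^{-2}-CN^{-4}>0
$$

for large $N$. Also, $K_{00}$ increases with $\lambda$, because $\lambda/(\lambda'-\lambda)$ does so for $\lambda'\ge0$. We can thus fix a unit vector $\chi\in L^2(B)$ and a number $V$ with

$$
\langle\chi,K_{00}\chi\rangle\ge3/V\qquad(0.8\lambda_c\le\lambda<\lambda_c). \tag{14}
$$

### Green function of the host

Put $\delta=\lambda_c-\lambda$, and choose $c_0>0$ with $c_0^2\max(m,m_z)\le\frac14$. For $0<\nu\le1$ define the norm

$$
\sigma(j)=\sqrt\delta\,\big[(1-\nu)m^{-1/2}|j_x|+\nu c_0|j|\big].
$$

We claim that there are $\delta_\nu>0$ such that, for $0<\delta\le\delta_\nu$,

$$
\|1_jG_01_l\|\le Ce^{-\sigma(j-l)},\qquad \|K_{jl}\|\le C(1+|j-l|)^{-4}e^{-\sigma(j-l)}, \tag{15}
$$

with $C$ independent of $\delta$ and $\nu$. We take $\delta_\nu\le\delta_1\le0.2\lambda_c$ and set $\lambda_-=\lambda_c-\delta_1$.

The block $1_jG_01_l$ equals $(2\pi)^{-3}\int e^{ik\cdot(j-l)}G(k)\,dk$, where the Bloch resolvent $G(k)$ is periodic in $k$. Away from $k=0$ it is analytic and bounded in a fixed complex strip, uniformly in $\lambda$. Near $k=0$ it is a bounded analytic operator plus an analytic multiple of $E_k\otimes E_{-k}/(\lambda_3(k)-\lambda)$.

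Shift the contour to $k+ih$, where

$$
h=\sqrt\delta\,\big[\pm(1-\nu)m^{-1/2}\mathbf e_x+\nu c_0\mathbf e\big].
$$

The sign and the unit vector $\mathbf e$ are chosen so that $h\cdot(j-l)=\sigma(j-l)$. Since $\mathfrak m(h)\le(1-\nu/2)^2\delta$, equation (11) gives

$$
\operatorname{Re}\lambda_3(k+ih)-\lambda\ge\tfrac12\big(\nu\delta+\mathfrak m(k)\big)
$$

for small $k$ and $\delta\le\delta_\nu$. This holds throughout the shift. The first bound in (15) follows because $|k|^{-2}$ is integrable.

For $K_{jl}$, the numerator of the pole term vanishes to fourth order, by (13). All derivatives of that term up to order four are then $O(|k|^{-2})$ for $|k|\ge\sqrt\delta$, and $O(\nu^{-5}\delta^{-1})$ for $|k|\le\sqrt\delta$. Their integrals are uniformly bounded if $\delta_\nu\le\nu^{10}$. Four integrations by parts give the second bound.

We need two further properties. First, $\lambda G(k)$ is the sum of a nonpositive operator, which comes from the gradients, and a compact one. By dominated convergence, $K_{00}$ increases to a norm limit as $\lambda\uparrow\lambda_c$. Hence its positive spectrum is discrete, and the number of its eigenvalues above $1/(4V)$ is bounded uniformly in $\lambda$.

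Second, the off-diagonal blocks are smoothing. Let $\Pi$ be the orthogonal projection in $L^2(B')^3$ onto the solutions of the homogeneous host equation, and put $R=P_0\Pi P_0^*$. By interior regularity for (12), the eigenvalues of $R$ decrease faster than any power, uniformly in $\lambda$.

For $j\ne l$, the block of $G_0$ between $B'+l$ and $B'+j$ has its range in these solutions, and so does its adjoint. Polar decomposition of $P_0\Pi$ gives $K_{jl}=R^{1/2}K'R^{1/2}$ with $\|K'\|\le Ce^{-\sigma(j-l)}$. By the three lines theorem,

$$
\|R^{7/16}K'R^{7/16}\|\le\|K'\|^{1/8}\|K_{jl}\|^{7/8}.
$$

With $A=R^{1/16}$ we conclude that

$$
K_{jl}=A\tilde K_{jl}A,\qquad\|\tilde K_{jl}\|\le C|j-l|^{-7/2}e^{-\sigma(j-l)}\qquad(j\ne l). \tag{16}
$$

Moreover, $\operatorname{tr}A^\tau$ is bounded uniformly in $\lambda$ for each $\tau>0$.

### Multiple scattering

Keep only the defects in a finite set $\Lambda$. On the occupied sites define $T=(v^{-1}-K)^{-1}$, and set $T_{jl}=0$ if $j$ or $l$ is empty. The Green function is

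$$
G_\Lambda=G_0+\lambda\sum_{j,l}G_0P_j^*T_{jl}P_lG_0 . \tag{17}
$$

The positive spectrum of $K$ is discrete, so $v^{-1}-K$ is Fredholm. Hence the corresponding operator $H_\Lambda$ has discrete spectrum in the gap. On each ray in the space of occupied strengths, invertibility fails at only countably many points. So at fixed $\lambda$ all the inverses below exist almost surely.

Put $\tilde T_{jl}=AT_{jl}A$, and let superscripts denote removed sites. The Schur complement formula gives, for an occupied site $j$ and $l\neq j$,

$$
T_{jj}=(v_j^{-1}-S_j)^{-1},\qquad S_j=K_{00}+AY_jA,\qquad Y_j=\sum_{j',l'}\tilde K_{jj'}\tilde T^{(j)}_{j'l'}\tilde K_{l'j},
$$

$$
\tilde T_{jl}=\tilde T_{jj}\sum_{j'\ne j}\tilde K_{jj'}\tilde T^{(j)}_{j'l}. \tag{18}
$$

The self-adjoint operator $S_j$ and the sum in (18) do not depend on $v_j$.

We use the weak-type inequality for a measure $\mu$ of total variation at most one: the set of real $\tau$ with $|\int d\mu(b)/(\tau-b)|>M'$ has length at most $C/M'$ [25]. On an occupied site, $1/v_j$ has density at most $V$.

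Take $s=0.9$ and expand $\tilde T_{jj}$ in eigenvectors of $A$. Averaging over $v_j$ alone gives

$$
\mathbb E_j\|\tilde T_{jj}\|^s\le Cp\,(\operatorname{tr}A^s)^2\le C_1p .
$$

Because $7s/2>3$, the sum $\sum_le^{s\sigma(j-l)}\|\tilde K_{jl}\|^s$ is bounded by a constant $C_2$ that does not depend on $\delta$ or $\nu$. If $2C_1C_2p\le1$, then (18) and induction on the size of $\Lambda$ give

$$
\sum_le^{s\sigma(j-l)}\,\mathbb E\|\tilde T_{jl}\|^s\le2C_1p . \tag{19}
$$

In particular, $\mathbb E\|Y_j\|^s\le Cp$.

It remains to remove the factors $A$. Let $N_j$ count the eigenvalues of $S_j$ above $1/(2V)$. The min–max principle and the bound on $\operatorname{tr}A^{s/2}$ give $N_j\le C(1+\|Y_j\|^{s/2})$. The norm of $T_{jj}$ is at most $2V$ plus the sum of the inverse distances from $1/v_j$ to these $N_j$ eigenvalues. Hence

$$
\mathbb EN_j^2\le C,\qquad \mathbb E\|T_{jj}\|^s\le C .
$$

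For $l\ne j$, a second Schur complement gives $T_{lj}=X_{lj}T_{jj}$, where

$$
X_{lj}=\sum_{j'}T^{(j)}_{lj'}K_{j'j}
=T^{(j)}_{ll}A\Big(\tilde K_{lj}+\sum_{l',j'}\tilde K_{ll'}\tilde T^{(j,l)}_{l'j'}\tilde K_{j'j}\Big)A .
$$

By (19), the $s$-th moment of the bracket is at most $Ce^{-s\sigma(j-l)}$. Hölder's inequality now yields

$$
\mathbb E\|X_{lj}\|^{s/2}\le Ce^{-s\sigma(j-l)/2},\qquad \mathbb E\|T_{lj}\|^{s/3}\le Ce^{-s\sigma(j-l)/3}. \tag{20}
$$

### Localized modes

Here we prove (i) and (iv), with $\nu=1$. The passage from fractional moments to eigenfunctions adapts the spectral averaging of Ref. [23].

Fix all strengths except $v_j$. The eigenvalues $\lambda_\psi$ of $H_\Lambda$ in the gap, and the normalized eigenfunctions $\psi$, can be chosen locally analytic in $v_j$ [24]. Differentiating the eigenvalue equation gives $d\lambda_\psi/dv_j=-\lambda_\psi\|P_j\psi\|^2$. It also shows that the vectors $P_j\psi$ of different branches through the same eigenvalue are orthogonal.

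Outside a discrete set of $\lambda$, the map $\psi\mapsto P_j\psi$ is a bijection from the eigenspace onto $\ker(v_j^{-1}-S_j(\lambda))$, and

$$
v_lP_l\psi=X_{lj}(\lambda)\,v_jP_j\psi . \tag{21}
$$

A non-constant branch meets that discrete set for only countably many $v_j$, and a constant branch has $P_j\psi=0$. Changing variables along the branches, we obtain for any $\varphi\ge0$ supported in $(\lambda_-,\lambda_c)$

$$
\int_0^Vdv_j\sum_\psi\varphi(\lambda_\psi)\,|P_j\psi\rangle\langle P_j\psi|
=\int\frac{d\lambda}{\lambda}\,\varphi(\lambda)\,1_{[1/V,\infty)}\big(S_j(\lambda)\big). \tag{22}
$$

Now fix $\delta>0$ and let $I=(\lambda_-,\lambda_c-\delta)$. The bounds (15) and (20) hold throughout $I$ with $\sigma(j)=c_0\sqrt\delta\,|j|$. Let $\Pi_\lambda$ be the eigenprojections of $H_\Lambda$, and put $\Phi_j(\lambda)=v_j\|P_j\Pi_\lambda\|_{\rm HS}$ and $\tau=s/4$. Equations (20) and (21), together with the trace of (22), give

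$$
\mathbb E\sum_{\lambda\in I}\Phi_j^{2-\tau}\Phi_l^{\tau}\le C\int_I\mathbb E\big[N_j\|X_{lj}\|^\tau\big]\,d\lambda\le Ce^{-\tau\sigma(j-l)},
$$

where $X_{jj}$ is read as the identity. Exchanging $j$ and $l$ and using Cauchy–Schwarz gives the same bound for $\mathbb E\sum_\lambda\Phi_j\Phi_l$.

Every mode satisfies $\psi=\lambda G_0\sum_{j'}P_{j'}^*v_{j'}P_{j'}\psi$. By (15), $\|1_j\Pi_\lambda\|\le C\sum_{j'}e^{-\sigma(j-j')}\Phi_{j'}$. Carrying out the two lattice sums,

$$
\mathbb E\sum_{\lambda\in I}\|1_j\Pi_\lambda1_l\|\le C\delta^{-3}e^{-\tau\sigma(j-l)} .
$$

As $\Lambda\uparrow\mathbb Z^3$, the resolvents $\varepsilon_\Lambda^{1/2}(\operatorname{curl}\operatorname{curl}+\varepsilon_\Lambda)^{-1}\varepsilon_\Lambda^{1/2}$ converge strongly. Spectral measures therefore converge weakly, and their total variation on the open interval $I$ is lower semicontinuous. Fatou's lemma gives (3).

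By (3), almost surely

$$
\sum_je^{c'\sqrt\delta\,|j-l|}\sup_\varphi\|1_j\varphi(H)1_l\|<\infty
$$

for all $l$ and all rational $\delta>0$. This bounds $\langle r^2\rangle$ uniformly in time.

Fields in the range of $1_I(H)$ have $\operatorname{div}\varepsilon E=0$ and $\|\operatorname{curl}E\|\le C\|E\|$. Bounded sets of such fields are precompact in $L^2_{\rm loc}$ for any bounded, uniformly positive $\varepsilon$ [26]. With the uniform decay above, the orbits $e^{-it\sqrt H}1_I(H)1_lf$ are precompact in $L^2$. The spectrum in $I$ is therefore pure point. Taking $\varphi$ to be the indicator of one eigenvalue shows that each eigenspace is spanned by exponentially decaying fields. This proves (i).

For (iv), take $f_0=P_0^*\chi$. If $p_0$ is small, then at each $\lambda$ we have $\|AY_0A\|\le1/V$ with probability at least $\frac12$. On this event $\|S_0\|\le C$, and (14) gives $\langle\chi,S_0\chi\rangle\ge2/V$. Hence $\langle\chi,1_{[1/V,\infty)}(S_0)\chi\rangle\ge c$.

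By (22), the finite-volume measure $\rho_{f_0}$ dominates $cp$ times Lebesgue measure on $(\lambda_-,\lambda_c)$. This bound passes to the weak limit. The spectrum is almost surely constant by ergodicity, so it contains $[\lambda_-,\lambda_c]$. It contains $[\lambda_c,\lambda_+]$ by (ii), which is proved independently below.

### Localization length

Fix $\nu$, and fix $\lambda$ with $\delta=\lambda_c-\lambda\le\delta_\nu$. Put $\sigma'(j)=\sigma(j)-\frac12\nu c_0\sqrt\delta\,|j|$. Equations (15), (17) and (20) give

$$
\sup_\Lambda\,\mathbb E\Big(\sum_je^{\sigma'(j-l)}\|1_jG_\Lambda1_l\|\Big)^{s/3}<\infty .
$$

By Fatou's lemma, the sum is almost surely bounded along a subsequence of $\Lambda$. A weak limit of $G_\Lambda1_lf$ solves the equation in the infinite medium. Thus every source has a solution $E_f$ with $e^{\sigma'(\mathbf r)}E_f\in L^2$.

An $L^2$ solution of the homogeneous equation is then orthogonal to every source, so it vanishes. This proves existence and uniqueness, and shows that

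$$
1/\xi\ge(1-\nu)\sqrt{\delta/m}\qquad(\delta\le\delta_\nu).
$$

For the opposite bound, (11) provides $\kappa=(1+O(\delta))\sqrt{\delta/m}$ with $\lambda_3(i\kappa,0,0)=\lambda$. The wave $\mathcal E=E_{(i\kappa,0,0)}$ is vertical. It therefore solves the homogeneous equation in every realization. Its local $H^1$ norms grow at most as $e^{\kappa|x|}$.

Suppose that $1/\xi>\kappa$. Interpolating with the isotropic decay obtained for $\nu=1$, we get $e^{\kappa|x|+c|\mathbf r|}E_f\in L^2$ for some $c>0$. We can then test the equation for $E_f$ against $\mathcal E$, with a cutoff that is removed in the limit. This gives $\int\mathcal E\cdot f=0$, which is false for $f=1_0\bar{\mathcal E}$. Hence $1/\xi\le\kappa$. Since $\nu$ is arbitrary, (iii) follows.

### Pulse spreading

Put $\Sigma E(x,y)=\int E_z\,dz$. For $\psi$ of bounded support, the field $\cos(t\sqrt H)\psi$ has support of radius $O(1+|t|)$, by the finite speed of propagation.

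Test its wave equation against $\phi(x,y)\mathbf e_z$, cut off in $z$ outside that support. We have $\operatorname{curl}\operatorname{curl}(\phi\,\mathbf e_z)=-\Delta\phi\,\mathbf e_z$ and $\varepsilon\mathbf e_z=\varepsilon_3\mathbf e_z$. Thus $\Sigma\cos(t\sqrt H)\psi$ is a weak solution of the wave equation of $H_\perp$, and by uniqueness

$$
\Sigma\cos(t\sqrt H)\psi=\cos(t\sqrt{H_\perp})\,\Sigma\psi .
$$

The function $e^{-it\sqrt\lambda}g(\lambda)$ is a superposition of such cosines with a rapidly decreasing weight. The superposition converges in every polynomially weighted $L^2$ norm. Hence, in every realization,

$$
U(t):=\Sigma E(t)=e^{-it\sqrt{H_\perp}}g(H_\perp)\,\varepsilon_3^{-1}\Sigma f . \tag{23}
$$

By (4) and (11), we can choose $\lambda_+$ so that $(\lambda_c,\lambda_+)$ is covered by a single analytic band of $H_\perp$, with small wave vector and nonzero group velocity. Since $\bar u\ne0$, we can also require that the Bloch waves in this range have nonzero integral over the cell. For $f=1_0\mathbf e_z$ and $g\neq0$, the conserved norm of $U(t)$ is then nonzero.

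On the planar cell $j$, the field $U(t)$ is an integral of $e^{i(k\cdot j-t\sqrt{\lambda_3(k)})}$ against a smooth, compactly supported amplitude. Let $v_*>0$ be half the least group speed on that support. Repeated integration by parts shows that the norm of $U(t)$ on the cells $|j|\le v_*t$ tends to zero. With $\mathbf r_\perp=(x,y)$, it follows that $\int|\mathbf r_\perp||U(t)|^2\ge ct$ for large $t$.

For any $b>0$, Cauchy–Schwarz gives

$$
\Big|\int E_z\,dz\Big|^2\le\frac{\pi}{b}\int(b^2+z^2)|E_z|^2\,dz .
$$

Take $b=|\mathbf r_\perp|$, multiply by $b$ and integrate over the plane. The result is

$$
ct\le\int|\mathbf r_\perp|\,|U(t)|^2\,dx\,dy\le\pi\langle r^2\rangle ,
$$

which proves (ii) and completes the proof of the theorem.

### Uniaxial defects

Let $P_j$ now be the restriction of both horizontal components to $B+j$. The proof of (ii) is unchanged. In (13), $O(|k|^2)$ becomes $O(|k|)$, and three integrations by parts give

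$$
\|K_{jl}\|\le C\ln(1/\delta)\,(1+|j-l|)^{-3}e^{-\sigma(j-l)}\qquad(\nu=1).
$$

Take both $s$ and the interpolation exponent, previously $7/8$, close to one, and use $\sigma/2$ as the weight in (19). For any given $N$, the constant $C_2$ is then at most $C_N'\delta^{-1/N}$. The induction closes for $\delta\ge C_Np^N$. The proof of (i) then applies on $(\lambda_-,\lambda_c-C_Np^N)$, with constants that depend on $p$ and $N$.
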